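\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[Dixmier and Connes-Dixmier traces]{On the extent of the distinction between Dixmier and Connes-Dixmier traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Marcinkiewicz ideal $\mathcal M_\psi$ carrying Dixmier traces contains a self-adjoint operator which is Connes-Dixmier measurable and not Dixmier measurable. For $\mathcal M_{1,\infty}$ this settles a problem of Carey and Sukochev. On the positive cone the two notions agree if and only if $\lim_{\lambda\downarrow1}\limsup_{t\to\infty}\psi(t^\lambda)/\psi(t)=1$. For every $\psi$ we find the best constant comparing the two classes of traces; it equals $e$ for $\mathcal M_{1,\infty}$. We also describe all subideals of $\mathcal M_{1,\infty}$ on which the two notions agree.
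\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The traces of J.~Dixmier~\cite{D} on a Marcinkiewicz ideal $\mathcal M_\psi$ are built from dilation invariant generalized limits. The limits which factor through the logarithmic mean, proposed by A.~Connes~\cite{C}, give the subclass of Connes-Dixmier traces~\cite{LSS}. F.~Sukochev, A.~Usachev and D.~Zanin~\cite{SUZ} separated the two classes on $\mathcal M_{1,\infty}$, and found one function $\psi$ for which they have different measurable operators. Here we treat every $\psi$ for which Dixmier traces exist, that is, every $\psi$ with
\begin{equation}\label{cond}
\liminf_{t\to\infty}\frac{\psi(2t)}{\psi(t)}=1.
\end{equation}
We show that the two sets of measurable operators are never equal, determine when they contain the same positive operators, and obtain sharp quantitative forms of both results of~\cite{SUZ}.

\subsection{Generalized limits}
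By a generalized limit on $l_\infty$ or on $L_\infty(0,\infty)$ we mean a positive linear functional extending the limit at infinity. The values of all generalized limits on a given real element fill the interval between its lower and upper limits. Dilation invariance means invariance under the maps $x(t)\mapsto x(st)$, $s>0$. Connes' dilation invariant limits are the functionals $\gamma\circ M$, where $\gamma$ is any generalized limit and
$$(Mx)(t)=\frac1{\log t}\int_1^tx(s)\,\frac{ds}s.$$

We work in the variable $u=\log t$ and let generalized limits act on bounded functions of $u\ge0$. Dilation invariance then becomes translation invariance, and $M$ becomes the Ces\`aro operator
$$(Cy)(U)=\frac1U\int_0^Uy(u)\,du.$$

\subsection{Marcinkiewicz spaces}
Let $H$ be a separable infinite-dimensional Hilbert space with a fixed orthonormal basis. We write $\mu(k,T)$, $k\ge0$, for the singular values of a compact operator $T\in B(H)$, and put $\mu(t,T)=\mu(\lfloor t\rfloor,T)$. Throughout, $\psi:[0,\infty)\to[0,\infty)$ is concave, $\psi(0+)=0$, $\psi(\infty)=\infty$, and~\eqref{cond} holds. The ideal $\mathcal M_\psi$ consists of the compact operators with
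$$\|T\|_{\mathcal M_\psi}=\sup_{n\ge0}\frac1{\psi(n+1)}\sum_{k=0}^n\mu(k,T)<\infty.$$
The choice $\psi(t)=\log(1+t)$ gives $\mathcal M_{1,\infty}$. Set
$$\Psi(u)=\psi(e^u),\qquad h(u)=\log\Psi(u),\qquad r(u)=\frac{\Psi(u+\log2)}{\Psi(u)},$$
$$F_T(u)=\int_0^{e^u}\mu(t,T)\,dt,\qquad a_T(u)=\frac{F_T(u)}{\Psi(u)}.$$
By concavity $e^{-u}\Psi(u)$ is nonincreasing, and by~\eqref{cond} it tends to zero. In particular $1\le r\le2$, and $h(u')-h(u)\le u'-u$ for $u\le u'$. If $\mathcal M_\psi^0$ is the closure of the finite rank operators in $\mathcal M_\psi$, then (see~\cite{LSS,CS})
$$\dist(T,\mathcal M_\psi^0)=\limsup_{u\to\infty}a_T(u).$$

Several of our results are expressed through the index
$$\kappa=\lim_{\lambda\downarrow1}K(\lambda)\in[1,\infty],\qquad\text{where}\quad K(\lambda)=\limsup_{t\to\infty}\frac{\psi(t^\lambda)}{\psi(t)}=\limsup_{u\to\infty}\frac{\Psi(\lambda u)}{\Psi(u)}.$$
The function $K$ is nondecreasing and submultiplicative. Hence $\kappa<\infty$ if and only if $\psi(t^2)=O(\psi(t))$, and in that case $h(u)=O(\log u)$.

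\subsection{Singular traces on Marcinkiewicz spaces}
Call a translation invariant generalized limit $\omega$ \emph{admissible} if $\omega(r)=1$. For such $\omega$ the formula
$$\Tr_\omega(T)=\omega(a_T),\qquad 0\le T\in\mathcal M_\psi,$$
extends linearly to a trace on $\mathcal M_\psi$, and admissible limits exist precisely under~\eqref{cond} (see~\cite{DPSS,KSS}). These traces form the convex set $\mathcal D$ of Dixmier traces. Those with $\omega=\gamma\circ C$ form the set $\mathcal C$ of Connes-Dixmier traces. The definitions by limits on $l_\infty$ give the same classes; see~\cite[Section 1.3 and Remark 1.1]{SUZ}. The set $\mathcal C$ may be empty, and then we put $\sup_{\mathcal C}=0$.

For $\psi(t)=\log(1+t)$, the inclusion $\mathcal C\subset\mathcal D$ was shown to be proper by A.~Pietsch~\cite{P} and in~\cite[Theorem 2.2]{SUZ}. The latter proof exhibits a positive operator for which the suprema over $\mathcal D$ and over $\mathcal C$ have ratio $e/2$. Theorem~\ref{constant} below gives the largest possible ratio for every $\psi$.

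We quote the following fact from~\cite[Proposition 9]{KSS}; a proof is also given in~\cite[Lemma 1.2]{SUZ}.

\begin{lemma}\label{kss}
If $\omega$ is admissible and $T\in\mathcal M_\psi$, then $\omega\big(e^u\mu(e^u,T)/\Psi(u)\big)=0$.
\end{lemma}

Since $F_T(u+L)-F_T(u-L)\le e^{u+L}\mu(e^{u-L},T)$ and $\Psi(u)\ge\Psi(u-L)$, translation invariance gives
\begin{equation}\label{local}
\omega\left(\frac{F_T(u+L)-F_T(u-L)}{\Psi(u)}\right)=0,\qquad L>0.
\end{equation}

For a real function $x$ on $(0,\infty)$, integrable on bounded intervals, let $D_x$ be the diagonal operator with entries $\int_k^{k+1}x$, $k\ge0$. If $x\ge0$ is nonincreasing, then $F_{D_x}(u)=\int_0^{e^u}x+O(1)$. In particular the operator $T_\psi=D_{\psi'}$ satisfies $F_{T_\psi}=\Psi+O(1)$, so that all Dixmier traces equal $1$ on it. The next lemma lets us compute traces without rearranging.

\begin{lemma}\label{diagonal}
Let $f\ge0$ be nonincreasing with $\int_0^tf=O(\psi(t))$ for $t\ge1$, and let $|x|\le f$. Then $D_x$ lies in the ideal generated by $D_f\in\mathcal M_\psi$, and for every admissible $\omega$
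$$\Tr_\omega(D_x)=\omega\left(\frac1{\Psi(u)}\int_0^{e^u}x(t)\,dt\right).$$
\end{lemma}

\begin{proof}
The operator $D_x$ is the product of $D_f$ and a diagonal contraction. By linearity we may assume $x\ge0$. The entries of $D_x$ with index $k\ge n$ do not exceed $\mu(n,D_f)$, so
$$0\le\sum_{k<n}\mu(k,D_x)-\int_0^nx\le n\mu(n,D_f).$$
Thus $\big|\int_0^t\mu(s,D_x)\,ds-\int_0^tx\big|\le t\mu(t,D_f)+\|D_f\|$, and Lemma~\ref{kss} applies.
\end{proof}

\begin{lemma}\label{cd}
The limit $\gamma\circ C$ is admissible if and only if $\gamma(h(U)/U)=0$. Moreover:
\begin{enumerate}
\item[(i)] If $\kappa<\infty$, the Connes-Dixmier traces of a positive $T\in\mathcal M_\psi$ fill the interval $[\liminf Ca_T,\limsup Ca_T]$.
\item[(ii)] Let $y$ be bounded, with $\gamma(Cy)=0$ whenever $\gamma\circ C$ is admissible. Then $(Cy)(U_n)\to0$ for every sequence $U_n\to\infty$ with $h(U_n)=o(U_n)$.
\end{enumerate}
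\end{lemma}

\begin{proof}
The first assertion follows from $\log r\le r-1\le2\log r$ and
$$\int_0^U\log r=\int_U^{U+\log2}h-\int_0^{\log2}h=h(U)\log2+O(1).$$
If $\kappa<\infty$, then $h(U)/U\to0$ and every $\gamma\circ C$ is admissible, which gives (i). For (ii), take $\gamma(z)=\theta\big(\{\int_{U_n}^{U_n+1}z\}_n\big)$ with an arbitrary generalized limit $\theta$ on $l_\infty$. Then $\gamma\circ C$ is admissible and $\gamma(Cy)=\theta(\{(Cy)(U_n)\}_n)$.
\end{proof}

\subsection{Measurability}
The following notion goes back to~\cite[IV.2.$\beta$]{C}.

\begin{definition}
An operator in $\mathcal M_\psi$ is \emph{Dixmier measurable} if any two traces from $\mathcal D$ agree on it, and \emph{Connes-Dixmier measurable} if any two traces from $\mathcal C$ agree on it.
\end{definition}

Two results on the coincidence of these notions are relevant here.

\begin{theorem}[{\cite[Corollary 3.9]{LSS}}]\label{lss}
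Suppose that
\begin{equation}\label{taub}
\sup_{u>0}uh'(u)<\infty.
\end{equation}
Then, for positive $T\in\mathcal M_\psi$, each of the two kinds of measurability is equivalent to the existence of $\lim_{u\to\infty}a_T(u)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 7.7]{SSUZ}}]\label{ssuz}
Let $\psi(t)=\log(1+t)$. The two kinds of measurability are equivalent on the ideal $\mathcal L_{1,\infty}=\{T:\mu(k,T)=O(1/k)\}$.
\end{theorem}

A.~Carey and F.~Sukochev~\cite[p.~1061, problem (i)]{CS} asked whether the two notions agree for operators which need not be positive. Theorem~\ref{ssuz} answers this for $\mathcal L_{1,\infty}$. The case of $\mathcal M_{1,\infty}$ is recorded as open in~\cite[Section 1]{SSUZ}, and we know of no later solution. (For recent work on measurability in weak ideals of the type of $\mathcal L_{1,\infty}$, see~\cite{PT}.) Our first main result, Theorem~\ref{always}, gives a negative answer on $\mathcal M_{1,\infty}$ and on every other $\mathcal M_\psi$.

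By~\cite[Theorem 3.4]{SUZ}, the conclusion of Theorem~\ref{lss} fails for the function $\psi(t)=2^{\sqrt{\log_2(1+t)}}-1$. Our second main result, Theorem~\ref{positive}, shows that it holds exactly when $\kappa=1$, a condition strictly weaker than~\eqref{taub}. The same theorem says how far the Dixmier traces of a positive Connes-Dixmier measurable operator can spread.

Finally, Theorem~\ref{ideals} decides whether the two notions agree on a given ideal $\mathcal I\subset\mathcal M_\psi$. It covers all ideals if $\kappa=1$, and all ideals containing $T_\psi$ otherwise. It implies that the bound $O(1/k)$ in Theorem~\ref{ssuz} cannot be relaxed by any factor tending to infinity.

\section{The two classes of measurable elements are always distinct}

We obtain Dixmier traces by averaging over long intervals. This device comes from the theory of almost convergence~\cite{L}, and is used for Dixmier traces in~\cite{LSS,SUZ}. Call a sequence of intervals $[p_n,q_n]$ \emph{flat} if
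$$p_n\to\infty,\qquad q_n-p_n\to\infty,\qquad\Psi(q_n)/\Psi(p_n)\to1.$$

\begin{lemma}\label{flat}
\begin{enumerate}
\item[(i)] If $(I_n)$ is flat and $y$ is bounded, then each cluster point of the means $|I_n|^{-1}\int_{I_n}y$ equals $\omega(y)$ for some admissible $\omega$.
\item[(ii)] If $p_n\to\infty$ and $r(p_n)\to1$, then there is a flat sequence $[p_n,q_n]$ with $q_n/p_n\to1$.
\item[(iii)] If $v_n\to\infty$, $w_n-v_n\to\infty$ and $\Psi(w_n)/\Psi(v_n)$ is bounded, then there is a flat sequence $I_n\subset[v_n,w_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any generalized limit of the means over $I_n=[p_n,q_n]$ is translation invariant. It is admissible, because $1\le r\le\Psi(q_n)/\Psi(p_n)$ on $[p_n,q_n-\log2]$.

(ii) Concavity of $\psi$ gives $\Psi(p+L)/\Psi(p)-1\le e^L(r(p)-1)$ for $L\ge\log2$. Take $q_n=p_n+L_n$ with $L_n\to\infty$ slowly enough.

(iii) Cut $[v_n,w_n]$ into $\lceil\sqrt{w_n-v_n}\,\rceil$ equal parts, and choose a part on which the increment of $h$ is smallest.
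\end{proof}

The next lemma is a standard gliding hump argument.

\begin{lemma}\label{hump}
Let $z_n\ge0$ be uniformly bounded continuous functions on $[0,\infty)$, each vanishing at infinity, such that $z_n\to0$ uniformly on bounded sets. Let $I_n$ be compact intervals with $\min I_n\to\infty$. After passing to a subsequence, $\sum z_n$ is bounded and $[0,\infty)$ splits into consecutive intervals $J_n\supset I_n$ with the following property. For any measurable $y_n$ with $|y_n|\le z_n$, the sum $y=\sum y_n$ satisfies
$$\sup_{J_n}\big(|y-y_n|+|Cy-Cy_n|\big)\to0.$$
\end{lemma}

\begin{proof}
Put $t_1=0$. Given $t_k$, choose the $k$-th term of the subsequence so that $I_k\subset[t_k,\infty)$ and $z_k\le2^{-k}$ on $[0,t_k]$. Then choose $t_{k+1}>1+\max I_k$ so that $z_k,Cz_k\le2^{-k}$ on $[t_{k+1},\infty)$. Both $z_k$ and $Cz_k$ are at most $2^{-k}$ outside $J_k=[t_k,t_{k+1})$, so $\sum z_k$ is bounded. The supremum in question is at most $\sum_{k\ne n}\sup_{J_n}(z_k+Cz_k)$. The $k$-th term of this sum is at most $2^{1-k}$ and tends to zero as $n\to\infty$. Dominated convergence completes the proof.
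\end{proof}

Like the examples in~\cite{SUZ}, our operators are assembled from widely separated blocks of equal eigenvalues. For $p>0$ put
$$b_p=e^{-p}\chi_{(0,e^p)},\qquad g_p(u)=\frac{\Psi(p)}{\Psi(u)}\int_0^{e^u}b_p=\frac{\Psi(p)}{\Psi(u)}\min\{e^{u-p},1\}.$$
The function $g_p$ is at most $1$, is nondecreasing on $[0,p]$, and vanishes at infinity. As $p\to\infty$, it tends to zero uniformly on bounded sets. So Lemma~\ref{hump} applies to $z_n=g_{p_n}$ whenever $p_n\to\infty$. Estimating separately on $[0,v]$ and $[v,w]$, we see that for $0<v\le p\le w$
\begin{equation}\label{short}
|y|\le g_p\chi_{[0,w]}\quad\Longrightarrow\quad\|Cy\|_\infty\le g_p(v)+1-\frac vw.
\end{equation}
If $[p_n,q_n]$ is a flat sequence with midpoints $m_n$, then
\begin{equation}\label{mid}
g_{m_n}(p_n)\to0,\qquad g_{m_n}\to1\ \text{uniformly on }[m_n,q_n].
\end{equation}

\begin{theorem}\label{always}
For every $\psi$ satisfying~\eqref{cond} there is a bounded linear map $\xi\mapsto T_\xi$ from real $l_\infty$ into the self-adjoint part of $\mathcal M_\psi$ such that every Connes-Dixmier trace vanishes on every $T_\xi$, while
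$$\{\Tr_\omega(T_\xi):\Tr_\omega\in\mathcal D\}=\big[\min\{0,\liminf\xi_n\},\ \max\{0,\limsup\xi_n\}\big].$$
In particular $\mathcal C\ne\mathcal D$, and $T_\xi$ is Connes-Dixmier measurable but not Dixmier measurable unless $\xi_n\to0$.
\end{theorem}

\begin{proof}
By~\eqref{cond} and Lemma~\ref{flat}(ii) there is a flat sequence $[p_n,q_n]$ with $q_n/p_n\to1$. Let $m_n$ be the midpoints, let $I_n=[m_n,q_n]$, and set
$$x_n=\Psi(m_n)(b_{m_n}-b_{q_n}),\qquad y_n(u)=\frac1{\Psi(u)}\int_0^{e^u}x_n.$$
Then $0\le y_n\le g_{m_n}\chi_{[0,q_n]}$, so $\|Cy_n\|_\infty\to0$ by~\eqref{short} and~\eqref{mid}. On $I_n$ we have $y_n(u)=g_{m_n}(u)(1-e^{u-q_n})$. Hence the mean of $y_n$ over $I_n$ tends to $1$.

Pass to the subsequence given by Lemma~\ref{hump} for $z_n=g_{m_n}$. The function $f=\sum\Psi(m_n)(b_{m_n}+b_{q_n})$ is nonincreasing, and
$$\int_0^{e^u}f\le2\Psi(u)\sum g_{m_n}(u)=O(\Psi(u)).$$
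Define $x=\sum\xi_nx_{2n}$, $y=\sum\xi_ny_{2n}$ and $T_\xi=D_x$. Since $|x|\le\|\xi\|_\infty f$, the map $\xi\mapsto T_\xi$ is bounded, and $\Tr_\omega(T_\xi)=\omega(y)$ by Lemma~\ref{diagonal}.

By Lemma~\ref{hump}, $Cy$ tends to zero at infinity, so all Connes-Dixmier traces vanish on $T_\xi$. By the same lemma, $y=\xi_ny_{2n}+o(1)$ on $J_{2n}$ and $y=o(1)$ on $J_{2n+1}$. As $0\le y_n\le1$, every $\omega(y)$ lies in the stated interval. The means of $y$ over $I_{2n}$ and $I_{2n+1}$ are $\xi_n+o(1)$ and $o(1)$. By Lemma~\ref{flat}(i) and the convexity of $\mathcal D$, the whole interval is attained.
\end{proof}

\begin{remark}
On $\mathcal M_{1,\infty}$ one can take the explicit operator $D_x$ with
$$x=\sum_{n\ge1}2^n(b_{2^n}-b_{2^n+n}).$$
Lemma~\ref{diagonal} applies because $\sum2^n\min\{e^{u-2^n},1\}=O(1+u)$. The $n$-th summand of $y(u)=\Psi(u)^{-1}\int_0^{e^u}x$ is nonnegative. Its integral is $O(2^ne^{-2^{n-1}})$ over $[0,2^{n-1}]$ and $O(n)$ over $[2^{n-1},\infty)$. Thus $(Cy)(U)=O(U^{-1}\log^2U)$, whereas the mean of $y$ over $[2^n,2^n+n]$ is at least $1-o(1)$.
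\end{remark}

\section{The best constant in the distance estimate is explicit}

Under~\eqref{taub} there is a constant $c$ such that
\begin{equation}\label{dist}
\dist(T,\mathcal M_\psi^0)\le c\sup_{\Tr_\omega\in\mathcal C}\Tr_\omega(T),\qquad0\le T\in\mathcal M_\psi;
\end{equation}
see~\cite[Theorem 5.12]{LSS} and~\cite[Lemma 2.1]{SUZ}. We now find all $\psi$ for which such an estimate holds, together with the least $c$. Put
$$\Phi(p)=\sup_{U>p}\frac1U\int_p^U\frac{\Psi(p)}{\Psi(u)}\,du,\qquad\beta=\liminf_{p\to\infty}\Phi(p)\in[0,1].$$
Monotonicity of $\Psi$ gives
\begin{equation}\label{Phi}
\Phi(p)\le\frac{p'}p-1+\frac{\Psi(p)}{\Psi(p')}\Phi(p'),\qquad\Phi(p')\le\frac{\Psi(p')}{\Psi(p)}\Phi(p),\qquad0<p\le p'.
\end{equation}

Dixmier traces only see the places where $r$ is close to $1$. The following lemma shows that fast growth of $\Psi$ is always visible from such places. It is what allows us to assume only~\eqref{cond}.

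\begin{lemma}\label{growth}
If $\kappa=\infty$, there are points $p_n\ge n$ such that
$$r(p_n)\le1+\frac1n,\qquad\Psi\big((1+\tfrac1n)p_n\big)>n\Psi(p_n).$$
\end{lemma}

\begin{proof}
Suppose that no such point exists for some $n$. Put $\varepsilon=1/n$, and call $p\ge n$ good if $r(p)\le1+\varepsilon$. Then $\Psi((1+\varepsilon)p)\le n\Psi(p)$ for every good $p$. If $p$ is good and sufficiently large, the interval $[(1+\varepsilon/2)p,(1+\varepsilon)p]$ contains another good point. Indeed, otherwise $\Psi$ would grow on it by a factor of at least $(1+\varepsilon)^{\lfloor\varepsilon p/(2\log2)\rfloor}>n$.

By~\eqref{cond} there are arbitrarily large good points. We therefore obtain a sequence $(s_k)$ with $s_{k+1}\ge(1+\varepsilon/2)s_k$ and $\Psi(s_{k+1})\le n\Psi(s_k)$. For $u\in[s_k,s_{k+1}]$ we have
$$\Psi((1+\varepsilon/2)u)\le\Psi(s_{k+2})\le n^2\Psi(u).$$
Thus $\kappa\le n^2$, a contradiction.
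\end{proof}

\begin{theorem}\label{constant}
Let $\psi$ satisfy~\eqref{cond}.
\begin{enumerate}
\item[(i)] We have $\beta>0$ if and only if $\kappa<\infty$.
\item[(ii)] For every positive $T\in\mathcal M_\psi$,
$$\beta\sup_{\mathcal D}\Tr_\omega(T)\le\beta\,\dist(T,\mathcal M_\psi^0)\le\sup_{\mathcal C}\Tr_\omega(T).$$
\item[(iii)] There is a positive $T_0\in\mathcal M_\psi$ whose Dixmier traces fill $[0,1]$, such that $\dist(T_0,\mathcal M_\psi^0)=1$ and $\sup_{\mathcal C}\Tr_\omega(T_0)=\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $\kappa<\infty$, the choice $U=2p$ gives $\beta\ge1/(2K(2))>0$. If $\kappa=\infty$, the points of Lemma~\ref{growth} satisfy $\Phi(p_n)\le2/n$, by~\eqref{Phi} with $p'=(1+1/n)p_n$.

(ii) Only the second inequality needs proof, and we may assume $\kappa<\infty$. Since $F_T$ is nondecreasing, $a_T(u)\ge a_T(p)\Psi(p)/\Psi(u)$ for $u\ge p$. Hence
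$$\sup_{U>p}(Ca_T)(U)\ge a_T(p)\Phi(p).$$
Letting $p\to\infty$, we get $\limsup Ca_T\ge\beta\limsup a_T$. Now apply Lemma~\ref{cd}(i).

(iii) We first find a flat sequence $[p_n,q_n]$ with $q_n/p_n\to1$ whose midpoints satisfy
$$\limsup\Phi(m_n)\le\beta.$$
If $\kappa=\infty$, apply Lemma~\ref{flat}(ii) to the points of Lemma~\ref{growth} and use the second inequality in~\eqref{Phi}. If $\kappa<\infty$, take $s_n\to\infty$ with $\Phi(s_n)\to\beta$. Lemma~\ref{flat}(iii) provides flat intervals inside $[s_n-\sqrt{s_n},s_n]$, and the first inequality in~\eqref{Phi} gives $\Phi(m_n)\le\Phi(s_n)+o(1)$.

By~\eqref{short} and~\eqref{mid},
$$\|Cg_{m_n}\|_\infty\le\|C(g_{m_n}\chi_{[0,m_n]})\|_\infty+\Phi(m_n)\le\beta+o(1).$$
Apply Lemma~\ref{hump} with $z_n=g_{m_n}$ and $I_n=[m_n,q_n]$. Let $T_0=D_f$, where $f=\sum\Psi(m_{2n})b_{m_{2n}}$. Since $f$ is nonincreasing, $a_{T_0}=\sum g_{m_{2n}}+o(1)$. Therefore $T_0\in\mathcal M_\psi$, $\limsup a_{T_0}=1$ and $\limsup Ca_{T_0}\le\beta$. The means of $a_{T_0}$ over $I_{2n}$ and $I_{2n+1}$ tend to $1$ and $0$, so the Dixmier traces of $T_0$ fill $[0,1]$. Finally $\sup_{\mathcal C}\Tr_\omega(T_0)\le\beta$, and (ii) gives equality.
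\end{proof}

\begin{corollary}
The estimate~\eqref{dist} holds with some finite $c$ if and only if $\psi(t^2)=O(\psi(t))$, and then the least constant is $c=1/\beta$. In particular:
\begin{enumerate}
\item[(i)] $c=e$ for $\mathcal M_{1,\infty}$;
\item[(ii)] $c=\alpha^{\alpha/(\alpha-1)}$ if $\psi(t)\sim(\log t)^\alpha$ with $0<\alpha\ne1$;
\item[(iii)] $c=1$ if and only if $\psi(t^2)/\psi(t)\to1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion restates Theorem~\ref{constant}. If $\Psi(u)\sim u^\alpha$, then
$$\beta=\max_{\lambda>1}\frac1\lambda\int_1^\lambda s^{-\alpha}\,ds.$$
The maximum equals $\lambda^{-\alpha}$ at the critical point. That point is $\lambda=e$ for $\alpha=1$, and $\lambda=\alpha^{1/(\alpha-1)}$ otherwise. This proves (i) and (ii).

If $K(2)=1$, then $K(\lambda)=1$ and $\beta\ge1-1/\lambda$ for all $\lambda>1$. Conversely, suppose that $\Psi(2p)\ge(1+\delta)\Psi(p)$ for some $\delta>0$ and arbitrarily large $p$. Considering $U\le4p$ and $U>4p$ separately, we get $\Phi(p)\le\max\{\frac34,\frac12+\frac1{2(1+\delta)}\}$ for these $p$. So $\beta<1$.
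\end{proof}

\section{Positive measurable elements are the same exactly when $\kappa=1$}

Part (i) of the next theorem is the classical one-sided Tauberian argument (see~\cite[Chapter VI]{H}), of the kind used for Theorem~\ref{lss}. The condition $\kappa=1$ is also familiar in Tauberian theory; see~\cite{ST}. The main point is that the resulting bounds are attained by Dixmier traces for every $\psi$.

\begin{theorem}\label{positive}
Let $\psi$ satisfy~\eqref{cond}.
\begin{enumerate}
\item[(i)] If $\kappa<\infty$ and all Connes-Dixmier traces of a positive $T\in\mathcal M_\psi$ equal $A$, then $A/\kappa\le\liminf a_T\le\limsup a_T\le\kappa A$.
\item[(ii)] If $\kappa<\infty$, there is a positive operator whose Connes-Dixmier traces all equal $1$ and whose Dixmier traces fill $[1/\kappa,\kappa]$.
\item[(iii)] If $\kappa=\infty$, there is a positive operator whose Connes-Dixmier traces all vanish and whose Dixmier traces fill $[0,1]$.
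\end{enumerate}
Consequently, every positive Connes-Dixmier measurable operator is Dixmier measurable if and only if $\kappa=1$. In that case both properties are equivalent, for $T\ge0$, to the existence of $\lim a_T$.
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{cd}(i), $Ca_T\to A$. So for fixed $\lambda>1$ the mean of $a_T$ over $[u,\lambda u]$ tends to $A$. For $s$ in this interval,
$$\frac{\Psi(u)}{\Psi(\lambda u)}a_T(u)\le a_T(s)\le\frac{\Psi(\lambda u)}{\Psi(u)}a_T(\lambda u).$$
Hence $\limsup a_T\le K(\lambda)A$ and $A\le K(\lambda)\liminf a_T$. Let $\lambda\downarrow1$.

(ii) Choose $v_n'<w_n'$ tending to infinity with $w_n'/v_n'\to1$ and $\Psi(w_n')/\Psi(v_n')\to\kappa$. By Lemma~\ref{flat}(iii) there are flat sequences
$$I_n^-\subset[v_n'-\sqrt{v_n'},v_n'],\qquad I_n^+\subset[w_n',w_n'+\sqrt{w_n'}].$$
Put $v_n=\min I_n^-$ and $w_n=\max I_n^+$. Then $w_n/v_n\to1$. Also $\Psi(w_n)/\Psi(v_n)\to\kappa$, the lower bound coming from monotonicity and the upper bound from the definition of $\kappa$. Thus $\Delta_n=\Psi(w_n)-\Psi(v_n)$ is at most $\kappa\Psi(v_n)$ for large $n$, and we discard the other $n$.

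We move the mass of $\psi'$ lying over $(e^{v_n},e^{w_n})$ into a single block, placed at one end or the other. Set
$$x_n^-=\Delta_nb_{v_n}-\psi'\chi_{(e^{v_n},e^{w_n})},\qquad x_n^+=\Delta_nb_{w_n}-\psi'\chi_{(e^{v_n},e^{w_n})},$$
and $y_n^\pm(u)=\Psi(u)^{-1}\int_0^{e^u}x_n^\pm$. Each $x_n^\pm$ is a difference of two nonnegative functions of integral $\Delta_n$, whose integrals over $(0,e^u)$ are at most $\Delta_n\min\{e^{u-v_n},1\}$. Therefore
$$|y_n^\pm|\le\kappa\,g_{v_n}\chi_{[0,w_n]}.$$
Since $\kappa<\infty$, we have $g_{v_n}(v_n-\sqrt{v_n})=O(e^{-\sqrt{v_n}})$. So $\|Cy_n^\pm\|_\infty\to0$ by~\eqref{short}. For $u\in[v_n,w_n]$,
$$1+y_n^-(u)=\frac{\Psi(w_n)}{\Psi(u)},\qquad1+y_n^+(u)=\frac{\Psi(v_n)+\Delta_ne^{u-w_n}}{\Psi(u)}.$$
The mean of the first function over $I_n^-$ tends to $\kappa$. The mean of the second over $I_n^+$ tends to $1/\kappa$.

Apply Lemma~\ref{hump} with $z_n=\kappa g_{v_n}$ and $I_n=[v_n,w_n]$, and define
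$$x=\psi'+\sum_{n\ \mathrm{odd}}x_n^-+\sum_{n\ \mathrm{even}}x_n^+,\qquad y=\sum_{n\ \mathrm{odd}}y_n^-+\sum_{n\ \mathrm{even}}y_n^+.$$
The intervals $I_n$ are now disjoint, so $0\le x\le f:=\psi'+\sum\Delta_n(b_{v_n}+b_{w_n})$. The function $f$ is nonincreasing, and $\int_0^{e^u}f\le\Psi(u)(1+2\sum z_n(u))=O(\Psi(u))$. By Lemma~\ref{diagonal}, the positive operator $D_x$ satisfies $\Tr_\omega(D_x)=1+\omega(y)$.

By Lemma~\ref{hump}, $Cy\to0$, so all Connes-Dixmier traces of $D_x$ equal $1$. By Lemmas~\ref{hump} and~\ref{flat}(i), both $\kappa$ and $1/\kappa$ are Dixmier traces of $D_x$. Convexity and part (i) finish the proof.

(iii) Here $\beta=0$, and we take the operator of Theorem~\ref{constant}(iii).
\end{proof}

\begin{remark}
The function in~\cite[Theorem 3.4]{SUZ} has $\kappa=\infty$, while~\eqref{taub} gives $K(\lambda)\le\lambda^{c_0}$ for some $c_0$, and hence $\kappa=1$. The remaining possibilities also occur. For an unbounded nondecreasing $\phi\ge0$ with $\phi(s)=O(1+s)$, put $\psi_0(t)=\exp\phi(\log\log t)$ for $t\ge e$, and $\psi_0(t)=0$ for $t<e$. The function
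$$\psi(t)=\int_1^\infty\psi_0(ts)\,\frac{ds}{s^2}=\int\min\{t/s,1\}\,d\psi_0(s)$$
is concave, and $\psi_0(t)\le\psi(t)\le\psi_0(t^\lambda)+o(1)$ for every $\lambda>1$. It satisfies~\eqref{cond}, because it grows at most like a power of $\log t$. The choice $\phi(s)=\lfloor s\rfloor\log k$ gives $\kappa=k$, for any real $k>1$. The choice $\phi(s)=\lfloor s\rfloor+\sqrt{s-\lfloor s\rfloor}$ gives $\kappa=1$ and $K(\lambda)\ge\exp\sqrt{\log\lambda}$ for $1<\lambda\le e$. In the latter case no function asymptotic to $\psi$ satisfies~\eqref{taub}.
\end{remark}

\section{Two conditions decide the question on smaller ideals}

The operators of Theorem~\ref{always} carry cancelling masses on the two sides of a flat interval. We now show that the presence of such masses is the only obstruction to the analogue of Theorem~\ref{ssuz}. All ideals below are two-sided ideals of $B(H)$, and measurability refers to the traces on $\mathcal M_\psi$.

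\begin{theorem}\label{ideals}
Let $\psi$ satisfy~\eqref{cond}, and let $\mathcal I$ be an ideal with $T_\psi\in\mathcal I\subset\mathcal M_\psi$. Every Connes-Dixmier measurable operator in $\mathcal I$ is Dixmier measurable if and only if the following hold for each $T\in\mathcal I$ and each flat sequence $[p_n,q_n]$.
\begin{enumerate}
\item[(a)] If $0<v_n\le p_n$, $q_n\le w_n$ and $w_n/v_n\to1$, then
\begin{equation}\label{two}
\min\{F_T(p_n)-F_T(v_n),\ F_T(w_n)-F_T(q_n)\}=o(\Psi(p_n)).
\end{equation}
\item[(b)] If $\liminf h(q_n)/q_n>0$, then $F_T(Nq_n)-F_T(q_n)=o(\Psi(q_n))$ for every $N>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity.} Suppose that (a) or (b) fails. We claim that, along a subsequence, there are $T\in\mathcal I$, $\delta>0$ and points $v_n\le p_n$, $w_n\ge q_n$ with $v_n\to\infty$, such that both increments in~\eqref{two} are at least $\delta\Psi(p_n)$ and
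\begin{equation}\label{alt}
\text{either}\quad w_n/v_n\to1\qquad\text{or}\quad w_n=O(h(v_n)).
\end{equation}
This is clear if (a) fails. If (b) fails, replace $T$ by $\diag(\mu(k,T))+T_\psi$, put $w_n=Nq_n$, and define $v_n$ by $\Psi(v_n)=\Psi(p_n)/2$. The left increment is then at least $\Psi(p_n)/2-O(1)$. Also $h(v_n)=h(q_n)+O(1)$, which gives the second alternative in~\eqref{alt}.

Pass to a further subsequence with $w_{n-1}\le v_n/n$. Choose $\alpha_n,\alpha_n'\in(0,1]$ so that the positive and negative parts of
$$x_n=\mu(\cdot,T)\big(\alpha_n\chi_{(e^{v_n},e^{p_n})}-\alpha_n'\chi_{(e^{q_n},e^{w_n})}\big)$$
both have integral $\delta\Psi(p_n)$. Put $x=\sum(-1)^nx_n$ and $y(u)=\Psi(u)^{-1}\int_0^{e^u}x$. Since $|x|\le\mu(\cdot,T)$, Lemma~\ref{diagonal} gives $D_x\in\mathcal I$ and $\Tr_\omega(D_x)=\omega(y)$. On $[p_n,q_n]$ we have $y=(-1)^n\delta+o(1)$. By Lemma~\ref{flat}(i), $D_x$ is not Dixmier measurable.

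The bounded function $y$ vanishes outside $\bigcup[v_n,w_n]$. So for $v_n\le U<v_{n+1}$,
$$|(Cy)(U)|\le\|y\|_\infty\frac{w_{n-1}+w_n-v_n}U.$$
The right-hand side is $o(1)$ under the first alternative in~\eqref{alt}, and $O(h(U)/U)$ under the second. By Lemma~\ref{cd}, all Connes-Dixmier traces vanish on $D_x$.

\emph{Sufficiency.} Let $S\in\mathcal I$ be Connes-Dixmier measurable with value $A$ (take $A=0$ if $\mathcal C$ is empty). Passing to real and imaginary parts, we may assume $S=S^*$. Put
$$G=F_{S_+}-F_{S_-}-A\Psi,\qquad V=F_{S_+}+F_{S_-}+(1+|A|)\Psi,\qquad y=G/\Psi.$$
Then $\Tr_\omega(S)-A=\omega(y)$, and $y$ satisfies the hypothesis of Lemma~\ref{cd}(ii). We have $V=F_T+O(1)$ for
$$T=\diag\big(\mu(k,S_+)+\mu(k,S_-)\big)+(1+|A|)T_\psi\in\mathcal I.$$
So (a), (b) and~\eqref{local} hold with $V$ in place of $F_T$. On any interval, the absolute increments of $G$ and $\Psi$ add up to at most the increment of $V$. With $R=\max\{1,\|y\|_\infty\}$ this gives
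\begin{equation}\label{var}
|y(u')-y(u)|=\frac{|G(u')-G(u)-y(u')(\Psi(u')-\Psi(u))|}{\Psi(u)}\le R\,\frac{|V(u')-V(u)|}{\Psi(u)}.
\end{equation}

Suppose that $|\omega(y)|=2\varepsilon>0$ for some admissible $\omega$. The functions
$$d_n(u)=\frac{V(u+n)-V(u-n)}{\Psi(u)}$$
satisfy $\omega(d_n)=0$. Hence there are points $u_n\ge n^2$ with
$$|y(u_n)|\ge\varepsilon,\qquad d_n(u_n)\le1/n.$$
Indeed, otherwise $|y|\le\varepsilon+nRd_n$ on $[n^2,\infty)$, and then $|\omega(y)|\le\varepsilon$. The intervals $[p_n,q_n]=[u_n-n,u_n+n]$ are flat, $q_n/p_n\to1$, and $V(q_n)-V(p_n)=o(\Psi(u_n))$. After passing to a subsequence, one of two cases occurs.

\emph{Case 1: $\liminf h(u_n)/u_n>0$.} By (b) and a diagonal argument, there are $N_n\to\infty$ such that $U_n=N_nq_n$ satisfies $V(U_n)-V(u_n)=o(\Psi(u_n))$. Then $h(U_n)=h(u_n)+o(1)=o(U_n)$, and so $(Cy)(U_n)\to0$ by Lemma~\ref{cd}(ii). On the other hand, \eqref{var} shows that $y-y(u_n)\to0$ uniformly on $[u_n,U_n]$. As $u_n=o(U_n)$, we get $(Cy)(U_n)-y(u_n)\to0$. This contradicts $|y(u_n)|\ge\varepsilon$.

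\emph{Case 2: $h(u_n)/u_n\to0$.} Put $\delta=\varepsilon/(4R)$. There is $\lambda>1$ such that
$$\min\{V(p_n)-V(p_n/\lambda),\ V(\lambda q_n)-V(q_n)\}\le\delta\Psi(u_n)$$
for infinitely many $n$. Indeed, otherwise the reverse inequality would hold for large $n$ with $\lambda=\lambda_n$ tending to $1$ slowly enough, contrary to (a). Thus, along a subsequence, $|V-V(u_n)|\le2\delta\Psi(u_n)$ on an interval $E_n$ which is either $[p_n/\lambda,u_n]$ or $[u_n,\lambda q_n]$. By~\eqref{var}, $|y-y(u_n)|\le\varepsilon/2$ on $E_n$. So the mean of $y$ over $E_n$ has modulus at least $\varepsilon/2$.

However, each endpoint $U$ of $E_n$ is comparable with $u_n$ and satisfies $h(U)\le h(u_n)+\log(1+2\delta)=o(U)$. By Lemma~\ref{cd}(ii), $Cy$ tends to zero at both endpoints. Their ratio tends to $\lambda>1$, so the mean of $y$ over $E_n$ tends to zero. This is again a contradiction.

Therefore $\Tr_\omega(S)=A$ for every Dixmier trace.
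\end{proof}

\begin{corollary}\label{kone}
Suppose that $\kappa=1$, as is the case for $\mathcal M_{1,\infty}$, and let $\mathcal I\subset\mathcal M_\psi$ be any ideal. The two kinds of measurability agree on $\mathcal I$ if and only if~\eqref{two} holds for all $T\in\mathcal I$ and all sequences $v_n\le p_n\le q_n\le w_n$ with
$$v_n\to\infty,\qquad q_n-p_n\to\infty,\qquad w_n/v_n\to1.$$
In particular, they agree on the ideal generated by $T_\psi$.
\end{corollary}

\begin{proof}
For such sequences $\Psi(w_n)/\Psi(v_n)\to1$, so $[p_n,q_n]$ is automatically flat. Condition (b) is vacuous, since $h(u)=o(u)$. The proof that (a) is necessary did not use $T_\psi\in\mathcal I$. In the proof of sufficiency, that assumption served only to obtain (a) and (b) for $V$. Now (a) for $V$ follows from (a) for $F_{S_+}+F_{S_-}$, because $\Psi(w_n)-\Psi(v_n)=o(\Psi(p_n))$.

If $T$ lies in the ideal generated by $T_\psi$, then $\mu(t,T)\le N\mu(t/N,T_\psi)$ for some $N\ge1$. Hence
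$$F_T(w_n)-F_T(v_n)\le N^2\big(\Psi(w_n-\log N)-\Psi(v_n-\log N)\big)+O(1)=o(\Psi(p_n)).\qedhere$$
\end{proof}

For $\psi(t)=\log(1+t)$, the last assertion is Theorem~\ref{ssuz}. We end by showing that the decay assumed in that theorem is optimal.

\begin{corollary}
Let $\varphi:[1,\infty)\to(0,\infty)$ be nondecreasing and unbounded. There is a self-adjoint $S\in\mathcal M_{1,\infty}$ with $\mu(k,S)\le\varphi(k)/k$ for all $k\ge1$ which is Connes-Dixmier measurable and not Dixmier measurable.
\end{corollary}

\begin{proof}
Choose $t_n$ with $\varphi(t_n)\ge n2^n$. Then choose $s_n\ge n$ with $s_{n+1}\ge2s_n$ and $nt_ne^{-s_n}\le2^{-n}\varphi(1)$. Put $w_n=(1+1/n)s_n$ and
$$f_n(t)=\frac n{\max\{t,e^{s_n}\}}\chi_{(0,e^{w_n})}(t),\qquad f=\sum_{n\ge1}f_n.$$
Considering $t\le t_n$ and $t>t_n$ separately, we get $tf_n(t)\le2^{-n}\varphi(t)$ for $t\ge1$. So $T=D_f$ satisfies $\mu(k,T)\le\varphi(k)/k$. Moreover $T\in\mathcal M_{1,\infty}$, since
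$$\int_0^{e^u}f\le\sum_n2s_n\min\{e^{u-s_n},1\}=O(1+u).$$
Put $v_n=s_n$, and let $p_n<q_n$ divide $[v_n,w_n]$ into three equal parts. Then $[p_n,q_n]$ is flat and both increments in~\eqref{two} are at least $s_n/3-O(1)$. Thus (a) fails for $T$. The proof of necessity in Theorem~\ref{ideals} yields the required operator $S=D_x$. It has $\mu(k,S)\le\mu(k,T)$, because $|x|\le\mu(\cdot,T)$.
\end{proof}

\end{document}
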